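\documentclass[12pt, reqno]{amsart}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[margin=1.0in]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Fbar}{\overline{\mathbb{F}}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\Fr}{\operatorname{Fr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\N}{\mathrm{N}}
\newcommand{\Nm}{\operatorname{Nm}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Jdbl}{\mathrm{J}^{\mathrm{dbl}}}

\title[Doubling method Jacobi sums: a short proof]{A short proof of the formula for doubling method Jacobi sums}
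\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Yost-Wolff and Zelingher proved that the doubling method Jacobi sums of a finite classical group, for characters that are not conjugate-dual, are constant on geometric Lusztig series and are given by explicit products of Gauss sums. We give a short proof of their theorem which treats all the groups and all their maximal tori at once. It rests on three standard facts about Deligne--Lusztig characters and on the Hasse--Davenport relation. It does not use the multiplicativity of the Jacobi sums, any information about cuspidal representations, or dual groups.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

One of the oldest facts about Jacobi sums is that they are ratios of Gauss sums. This note concerns a version of this fact for finite classical groups.

Fix a finite field $\F$ of odd order $q$ and characteristic $p$, and a non-trivial character $\psi$ of $\F$. For a character $\eta$ of $\F^\times$, write
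\[
\tau(\eta,\psi)=-q^{-1/2}\sum_{x\in\F^\times}\eta^{-1}(x)\psi(x).
\]
Kondo \cite{Kondo} showed that if $\pi$ is an irreducible representation of $\GL_n(\F)$, then $\sum_g\psi(\tr g)\pi(g)$ is a scalar that factors into Gauss sums of the characters parameterizing $\pi$. Saito--Shinoda \cite{SS} studied the same sum on classical groups, where it need not be constant on Lusztig series. A sum with better properties comes from the doubling method of Piatetski-Shapiro--Rallis \cite{GPSR} and Lapid--Rallis \cite{LR}, whose finite field version is developed by Girsch--Zelingher \cite{GZ}.

To describe it, let $\E/\F$ be an extension of degree $1$ or $2$. Let $V$ be a non-degenerate symplectic, orthogonal or (skew-)hermitian space over $\E$, and let $G$ be its symplectic, special orthogonal or unitary group, with Lie algebra $\mathfrak g$. Let $\chi$ be a character of $\E^\times$, extended by $\chi(0)=0$. We assume throughout that $\chi$ is \emph{not conjugate-dual}, meaning that $\chi^{1+q}\ne1$. Put $\Phi(g)=\chi(\det(1+g))$. For an irreducible complex representation $\pi$ of $G$, Schur's lemma defines a number $\Jdbl(\pi,\chi)$ by
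\begin{equation}\label{eq:def}
|\mathfrak g|^{-1/2}\sum_{g\in G}\Phi(g)\pi(g)=\Jdbl(\pi,\chi)\cdot\id_\pi .
\end{equation}
Yost-Wolff and Zelingher computed this number.

\begin{theorem}[{\cite[Theorem 1.1]{YZ}}]\label{thm:intro}
The function $\Phi$ is stable, that is, $\Jdbl(\pi,\chi)$ depends only on the geometric Lusztig series of $\pi$. If $\pi$ occurs in the Deligne--Lusztig character $R_T^G(\theta)$, then
\[
\Jdbl(\pi,\chi)=(-1)^{\mathrm{rel.rank}\,T^\natural}\,q^{-\lfloor\dim_\F V/2\rfloor}\,c_V(\chi,\psi)\sum_{x\in T^\natural}\theta^\natural(x)^{-1}\chi^{-1}(\det x)\,\psi(\tr_{\E/\F}\tr x).
\]
\end{theorem}

Here $(T^\natural,\theta^\natural)$ is the transfer of $(T,\theta)$ to a general linear group over $\E$, recalled in Section \ref{sec:tori}, and $c_V(\chi,\psi)$ is the constant \eqref{eq:c}. The theorem is also proved in \cite{YZ} for similitude groups, and our proof includes them (Theorem \ref{thm:main}).

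The only earlier proof we know is the one in \cite{YZ}. It first pairs $\Phi$ with Deligne--Lusztig characters, by means of three separate evaluations of exponential sums. It then shows that the normalized result is invariant under geometric conjugacy, by a case-by-case computation with cocharacters of dual tori. Finally it reaches irreducible representations by induction on $\dim V$. The induction needs the multiplicativity theorem of \cite{GZ}, a passage to groups with connected center, and Lusztig's theorem \cite{Lusztig} that a series of such a classical group has at most one cuspidal member.

Our proof also has three steps, and none of them is inductive.
\begin{enumerate}
\item A maximal torus $T$ is the norm one group of an \'etale algebra $A$ with an involution $*$. The sum $\sum_{t\in T}\Phi(t)\theta(t)$ is then a Jacobi sum over the solutions of $x+x^*=1$ in $A$, and the usual argument writes it as a ratio of two Gauss sums.
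\item The algebra $A$ is canonically attached to the torus. A geometric conjugation therefore gives an isomorphism of algebras over an extension field, and by the Hasse--Davenport relation the Gauss sums agree.
\item Since $\Phi(g)$ depends only on the semisimple part of $g$, the function $\Phi$ is a linear combination of Deligne--Lusztig characters. It follows that $\Jdbl(\pi,\chi)$ is a combination, with weights adding up to $1$, of the normalized torus sums of the pairs $(T,\theta)$ whose character contains $\pi$. By the second step these sums are all equal.
\end{enumerate}

The tools are known ones, and our contribution is to observe that they suffice. The description of classical tori by algebras with involution is classical; see \cite{SpSt}. The first step adapts the textbook evaluation of Jacobi sums \cite[Chapter 8]{IR}, and the map $x\mapsto x/x^*$ is already used for elliptic tori in \cite{YZ}. Lemma \ref{lem:gauss} appears in other language in \cite{BK} and \cite[Section 2.5]{YZ}; we include its proof. Both \cite{SS} and \cite{YZ} use the dependence on semisimple parts to pair their kernels with Deligne--Lusztig characters. The closest antecedent of the third step is the work of Laumon--Letellier \cite{LL} on a conjecture of Braverman--Kazhdan \cite{BK}. They start from a gamma function that is constant on Lusztig series and obtain its kernel by Deligne--Lusztig induction from tori. Proposition \ref{prop:criterion} is the same principle read in the opposite direction.

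Section \ref{sec:prelim} sets up the groups and their tori and recalls what we need about Deligne--Lusztig characters and Gauss sums. Section \ref{sec:main} states the theorem in its general form and carries out the three steps, in Sections \ref{sec:pairing}, \ref{sec:invariance} and \ref{sec:stability}.

\section{Preliminaries}\label{sec:prelim}

Let $\Fbar$ be an algebraic closure of $\F$ containing $\E$, and let $\F_m\subset\Fbar$ be the extension of $\F$ of degree $m$. For $x\in\Fbar$ put $x^c=x$ if $\E=\F$ and $x^c=x^q$ otherwise. An \emph{\'etale algebra} $C$ is a finite product of finite extensions of $\F$, and $\ell(C)$ denotes the number of factors.

Algebraic groups are written in bold, and their groups of fixed points under the Frobenius map $\Fr$ in ordinary type. We write $\varepsilon_{\mathbf X}=(-1)^{\mathrm{rel.rank}\,\mathbf X}$, where the relative rank is the dimension of a maximal split torus. In a commutative group with a Frobenius map we put $\Nm_m(x)=x\Fr(x)\cdots\Fr^{m-1}(x)$. On $C\otimes_\F\F_m$, where $\Fr$ acts through the second factor, $\Nm_m$ is the norm to $C$.

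\subsection{Classical groups}\label{sec:groups}

Write $\dim_\F V=2r+\delta$ with $\delta\in\{0,1\}$, so that $\delta=1$ only for odd orthogonal spaces. The algebra $\overline M=\operatorname{End}_\E(V)\otimes_\F\Fbar$ acts faithfully on $\overline V=V\otimes_\F\Fbar$. The adjoint with respect to the form extends to an $\Fbar$-linear anti-involution $*$ of $\overline M$ that commutes with $\Fr$. Let $\bG$ be the identity component of $\{g\in\overline M : g^*g=1\}$. It has absolute rank $r$.

We let $\bH$ be either $\bG$ or, when $\E=\F$ and $\delta=0$, the connected similitude group $\Fbar^\times\cdot\bG$. In both cases $h^*h$ is a scalar for $h\in\bH$, and $\bH/\bG$ is a split torus of dimension at most one. If $\bS$ is an $\Fr$-stable maximal torus of $\bH$, then $\bT=\bS\cap\bG$ is an $\Fr$-stable maximal torus of $\bG$, and $\bS/\bT=\bH/\bG$. The $p$-part $|H|_p$ of $|H|$ is $q^{(\dim\bG-r)/2}$. Hence
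\begin{equation}\label{eq:orders}
\varepsilon_\bH\varepsilon_\bS=\varepsilon_\bG\varepsilon_\bT,\qquad |\mathfrak g|^{1/2}=q^{r/2}|H|_p .
\end{equation}

\subsection{Rational tori}\label{sec:tori}

Let $\bT$ be an $\Fr$-stable maximal torus of $\bG$. In a suitable basis of $\overline V$ it consists of all the matrices
\[
\diag(t_1,\dots,t_r,t_1^{-1},\dots,t_r^{-1},1),
\]
where the last entry is present only if $\delta=1$. (In the unitary case $\bG\cong\GL_r$ over $\Fbar$, and $\overline V$ is the sum of the standard representation and its dual.)

Let $\overline A\subset\overline M$ be the $\Fbar$-span of $\{t-1:t\in\bT\}$. It is $\Fr$-stable. By linear independence of characters, it is the algebra of all matrices $\diag(x_1,\dots,x_r,y_1,\dots,y_r,0)$. Since $t^*=t^{-1}$, the involution preserves $\overline A$ and exchanges $x_i$ with $y_i$. Multiplying by the unit of $\overline A$, we identify
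\[
\bT=\{t\in\overline A: tt^*=1\}.
\]

Put $A=\overline A^{\Fr}$ and $B=\{b\in A:b^*=b\}$. These are \'etale algebras of dimensions $2r$ and $r$. Moreover $A$ is an $\E$-algebra: if $\E\neq\F$, then $\delta=0$ and $\overline A$ is the full commutant of $\bT$. The $A$-module $AV$ is faithful and has dimension $2r$ over $\F$, so it is free of rank one. Thus $A^\times$ is a maximal torus of $\GL_\E(AV)$, on which the determinant and trace are $\N_{A/\E}$ and $\tr_{A/\E}$, and
\begin{equation}\label{eq:det}
{\det}_V(1+t)=2^\delta\,\N_{A/\E}(1+t)\qquad(t\in T).
\end{equation}
The \emph{transfer} of $T$ and of a character $\theta$ of $T$ is
\[
T^\natural=A^\times,\qquad\theta^\natural(x)=\theta(x/x^*).
\]
The relative rank of $T^\natural$ is $\ell(A)$.

Let us check that this agrees with the definition in \cite[Section 3.3.7]{YZ}. The involution fixes no primitive idempotent of $\overline A$, so it is not the identity on any field factor of $A$. Hence $A$ is a product of $*$-stable blocks of two kinds.
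\begin{itemize}
\item A \emph{split} block is an $\E$-algebra $K\times K$ whose factors are exchanged; we choose coordinates so that $(0,y)^*=(y^c,0)$. It contributes one field to $B$ and, through the first coordinate, a factor $K^\times$ to $T$. If $\theta$ equals $\alpha$ on this factor, then $\theta^\natural(x,y)=\alpha(x)\alpha^{-1}(y^c)$.
\item An \emph{elliptic} block is a field $\F_{2m}$ with $x^*=x^{q^m}$. It contributes $\F_m$ to $B$ and the norm one group of $\F_{2m}/\F_m$ to $T$. Here $\theta^\natural(x)=\theta(x^{1-q^m})$.
\end{itemize}
These are the formulas of \cite{YZ}. The relative rank of $\bT$ is the number of split blocks, so
\begin{equation}\label{eq:sign}
\varepsilon_\bT=(-1)^{\ell(A)-\ell(B)}.
\end{equation}
Finally, $A$ is a quadratic algebra over $B$ with conjugation $*$, and $A=B\otimes_\F\E$ if $\E\ne\F$. Therefore, for $x\in A$ and $b\in B$,
\begin{equation}\label{eq:trace-norm}
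\tr_{A/\F}(x)=\tr_{B/\F}(x+x^*),\qquad \N_{A/\E}(b)=\N_{B/\F}(b)^{2/[\E:\F]}.
\end{equation}

\subsection{Deligne--Lusztig theory}\label{sec:DL}

In this subsection $\bH$ may be any connected reductive group over $\F$. A \emph{pair} $(\bS,\vartheta)$ consists of an $\Fr$-stable maximal torus of $\bH$ and a character of $S$. Its Deligne--Lusztig character is $R_S^H(\vartheta)$. Two pairs are \emph{geometrically conjugate} if for some $m\ge1$ and $h\in\bH^{\Fr^m}$ we have $h\bS h^{-1}=\bS'$ and
\begin{equation}\label{eq:geom}
\vartheta(\Nm_m t)=\vartheta'(\Nm_m(hth^{-1}))\qquad(t\in\bS^{\Fr^m}).
\end{equation}
The \emph{geometric Lusztig series} of a geometric conjugacy class is the set of irreducible representations that occur in $R_S^H(\vartheta)$ for some pair in the class. A class function $f$ is \emph{stable} if the scalar $\sum_hf(h)\pi(h)$ is constant as $\pi$ runs over any one series. It is \emph{$p$-constant} if $f(h)$ always equals the value of $f$ at the semisimple part of $h$.

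We use the following three facts from \cite{DL}. The sums run over all pairs, and $\langle\pi,R_S^H(\vartheta)\rangle$ is the multiplicity of the irreducible representation $\pi$.

\begin{itemize}
\item[(DL1)] If $f$ is a $p$-constant class function, then
\[
f=\frac1{|H|}\sum_{(\bS,\vartheta)}\Big(\sum_{t\in S}f(t)\vartheta(t)\Big)\overline{R_S^H(\vartheta)} .
\]
\item[(DL2)] For every irreducible $\pi$,
\[
|H|_p\dim\pi=\sum_{(\bS,\vartheta)}\varepsilon_\bH\varepsilon_\bS\,\langle\pi,R_S^H(\vartheta)\rangle .
\]
\item[(DL3)] If $R_S^H(\vartheta)$ and $R_{S'}^H(\vartheta')$ have a common irreducible constituent, then the two pairs are geometrically conjugate.
\end{itemize}

For (DL1), recall that a $p$-constant function is uniform \cite[Lemma 4.6]{Cabanes} and satisfies $\langle f,R_S^H(\vartheta)\rangle_H=\langle f|_S,\vartheta\rangle_S$ \cite[7.11]{DL}. Insert this in the expansion $f=|H|^{-1}\sum|S|\langle f,R_S^H(\vartheta)\rangle_H R_S^H(\vartheta)$ of a uniform function \cite[Proposition 10.2.4]{DM}, and replace $\vartheta$ by $\vartheta^{-1}$. Fact (DL2) is the formula for the regular character \cite[7.5]{DL} paired with $\pi$; see also \cite[Proposition 2.8]{Geck}. Fact (DL3) is \cite[Corollary 6.3]{DL}. None of them requires the center of $\bH$ to be connected.

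\subsection{Gauss sums}

For an \'etale algebra $C$ and a character $\beta$ of $C^\times$, put
\[
\tau_C(\beta)=(-1)^{\ell(C)}|C|^{-1/2}\sum_{x\in C^\times}\beta^{-1}(x)\psi(\tr_{C/\F}x).
\]
This is invariant under isomorphisms of $\F$-algebras, and it is the product of the Gauss sums of the field factors. The Hasse--Davenport relation \cite[Chapter 11]{IR} says that
\begin{equation}\label{eq:HD}
\tau_L(\alpha\circ\N_{L/K})=\tau_K(\alpha)^{[L:K]}
\end{equation}
for finite extensions $L/K/\F$ and any character $\alpha$ of $K^\times$. (For $\alpha=1$ both sides are $|L|^{-1/2}$.)

\begin{lemma}\label{lem:gauss}
Let $C,C'$ be \'etale algebras, and let $\beta,\beta'$ be characters of their unit groups. Suppose that for some $m$ there is an isomorphism of $\F_m$-algebras $C\otimes\F_m\to C'\otimes\F_m$ that carries $\beta\circ\Nm_m$ to $\beta'\circ\Nm_m$. Then $\tau_C(\beta)=\tau_{C'}(\beta')$.
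\end{lemma}

\begin{proof}
By transitivity of norms we may replace $m$ by a multiple, and so assume that $C\otimes\F_m$ is a product of copies of $\F_m$. Then $\beta\circ\Nm_m$ amounts to a multiset $X$ of characters of $\F_m^\times$, and $(C',\beta')$ gives the same multiset. We show that $X$ determines $\tau_C(\beta)$.

A factor $(\F_d,\alpha)$ of $(C,\beta)$ contributes $\xi,\xi^q,\dots,\xi^{q^{d-1}}$ to $X$, where $\xi=\alpha\circ\N_{\F_m/\F_d}$. Let $o$ be the orbit of $\xi$ under $q$-th powers, and let $e=|o|$. Then $e\mid d$ and $\alpha=\alpha_0\circ\N_{\F_d/\F_e}$ for a character $\alpha_0$ of $\F_e^\times$. The orbit $o$ determines $\alpha_0$ up to Galois conjugacy, so it determines $\tau_o=\tau_{\F_e}(\alpha_0)$. Our factor contributes $d/e$ copies of $o$ to $X$, and by \eqref{eq:HD} it contributes $\tau_o^{d/e}$ to $\tau_C(\beta)$. Hence $\tau_C(\beta)=\prod_o\tau_o^{n_o}$, where $n_o$ is the number of copies of $o$ in $X$.
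\end{proof}

\section{Doubling method Jacobi sums}\label{sec:main}

\subsection{Definition}

Let $\bH$ be as in Section \ref{sec:groups}. Extend $\Phi$ by zero from $G$ to $H$; the result is a class function. For an irreducible representation $\pi$ of $H$, define $\Jdbl(\pi,\chi)$ by \eqref{eq:def}.

Let $\eta$ be the character $a\mapsto\chi(a)^{2/[\E:\F]}$ of $\F^\times$. Thus $\eta=\chi^2$ if $\E=\F$, and $\eta=\chi|_{\F^\times}$ otherwise. The assumption $\chi^{1+q}\ne1$ says exactly that $\eta\ne1$. The normalizing constant of \cite[Section 3.3.6]{YZ} is
\begin{equation}\label{eq:c}
c_V(\chi,\psi)=\varepsilon_\bG\,\chi(2)^\delta\,\eta(-1)^r\,\tau(\eta^{-1},\psi)^r=\varepsilon_\bG\,\chi(2)^\delta\,\tau(\eta,\psi)^{-r},
\end{equation}
where the second equality follows from $\tau(\eta,\psi)\tau(\eta^{-1},\psi)=\eta(-1)$.

To a pair $(\bS,\vartheta)$ of $\bH$ we attach the torus $\bT=\bS\cap\bG$, the character $\theta=\vartheta|_T$, the algebras $A$ and $B$ of Section \ref{sec:tori}, and the character
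\[
\beta(x)=\theta(x/x^*)\,\chi(\N_{A/\E}x)\qquad(x\in A^\times).
\]

\begin{theorem}\label{thm:main}
The function $\Phi$ is stable on $H$. If an irreducible representation $\pi$ of $H$ occurs in $R_S^H(\vartheta)$, then
\[
\Jdbl(\pi,\chi)=c_V(\chi,\psi)\,\tau_A(\beta).
\]
\end{theorem}

Since $T^\natural=A^\times$ has relative rank $\ell(A)$ and $|A|^{1/2}=q^r$, the case $H=G$ is Theorem \ref{thm:intro}.

\subsection{Torus computation}\label{sec:pairing}

\begin{proposition}\label{prop:torus}
For every pair $(\bS,\vartheta)$,
\[
\sum_{t\in S}\Phi(t)\vartheta(t)=\varepsilon_\bG\varepsilon_\bT\,q^{r/2}\,c_V(\chi,\psi)\,\tau_A(\beta).
\]
\end{proposition}

\begin{proof}
For $b\in B$ put
\[
j(b)=\sum_{\substack{x\in A^\times\\x+x^*=b}}\beta^{-1}(x).
\]
The map $x\mapsto t=x^*/x$ is a bijection from $\{x\in A^\times:x+x^*=1\}$ to $\{t\in T:1+t\in A^\times\}$, with inverse $t\mapsto(1+t)^{-1}$. Under it, $\beta^{-1}(x)=\theta(t)\chi(\N_{A/\E}(1+t))$. Since $\Phi$ vanishes on $S\setminus T$, equation \eqref{eq:det} gives
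\begin{equation}\label{eq:j1}
\sum_{t\in S}\Phi(t)\vartheta(t)=\chi(2)^\delta j(1).
\end{equation}

For $u\in B^\times$ we have $\beta(u)=\eta(\N_{B/\F}u)$ by \eqref{eq:trace-norm}. The substitution $x\mapsto ux$ therefore shows that
\[
j(ub)=\eta^{-1}(\N_{B/\F}u)\,j(b).
\]
If $b$ is not a unit, its component in some field factor $K$ of $B$ is zero, so $ub=b$ for all $u$ in the subgroup $K^\times$ of $B^\times$. As $\eta\circ\N_{K/\F}\neq1$, this forces $j(b)=0$. Grouping the terms of the Gauss sum by the value of $x+x^*$ and using \eqref{eq:trace-norm}, we get
\[
\sum_{x\in A^\times}\beta^{-1}(x)\psi(\tr_{A/\F}x)=\sum_{b\in B}j(b)\psi(\tr_{B/\F}b)=j(1)\sum_{u\in B^\times}\eta^{-1}(\N_{B/\F}u)\psi(\tr_{B/\F}u).
\]
The left side is $(-1)^{\ell(A)}q^r\tau_A(\beta)$. By \eqref{eq:HD}, the last sum is $(-1)^{\ell(B)}q^{r/2}\tau(\eta,\psi)^r$. Hence, by \eqref{eq:sign},
\[
j(1)=\varepsilon_\bT\,q^{r/2}\,\tau(\eta,\psi)^{-r}\,\tau_A(\beta).
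\]
Now apply \eqref{eq:j1} and \eqref{eq:c}.
\end{proof}

\subsection{Invariance under geometric conjugacy}\label{sec:invariance}

\begin{proposition}\label{prop:invariance}
If $(\bS,\vartheta)$ and $(\bS',\vartheta')$ are geometrically conjugate, then $\tau_A(\beta)=\tau_{A'}(\beta')$.
\end{proposition}

\begin{proof}
Take $m$ and $h$ as in \eqref{eq:geom}. Conjugation by $h$ is an automorphism of the $(\E\otimes_\F\Fbar)$-algebra $\overline M$. It commutes with $\Fr^m$, and it commutes with $*$ because $h^*h$ is a scalar. It maps $\bT$ onto $\bT'$, and hence $\overline A$ onto $\overline{A'}$. So it restricts to an isomorphism of $(\E\otimes\F_m)$-algebras
\[
\iota\colon A\otimes\F_m\to A'\otimes\F_m
\]
that respects the involutions. For a unit $x$ of $A\otimes\F_m$ we have $x/x^*\in\bT^{\Fr^m}$ and
\[
\beta(\Nm_mx)=\vartheta\big(\Nm_m(x/x^*)\big)\,\chi\big(\N_{(A\otimes\F_m)/\E}\,x\big).
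\]
The same formula holds for $\beta'(\Nm_m\iota x)$. The first factors agree by \eqref{eq:geom}, and the second factors agree because $\iota$ is an isomorphism of $\E$-algebras. Lemma \ref{lem:gauss} now applies.
\end{proof}

\subsection{Stability}\label{sec:stability}

The following criterion holds for every connected reductive group $\bH$ over $\F$.

\begin{proposition}\label{prop:criterion}
Let $f$ be a $p$-constant class function on $H$. Suppose that
\[
\Gamma(\bS,\vartheta)=\varepsilon_\bH\varepsilon_\bS\,|H|_p\sum_{t\in S}f(t)\vartheta(t)
\]
depends only on the geometric conjugacy class of $(\bS,\vartheta)$. Then
\[
\sum_{h\in H}f(h)\pi(h)=\Gamma(\bS,\vartheta)\cdot\id_\pi
\]
for every irreducible $\pi$ occurring in $R_S^H(\vartheta)$. In particular, $f$ is stable.
\end{proposition}

\begin{proof}
By Schur's lemma the operator is a scalar $\gamma$. Taking its trace and expanding $f$ by (DL1), we find
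\[
\gamma\dim\pi=\frac1{|H|_p}\sum_{(\bS',\vartheta')}\varepsilon_\bH\varepsilon_{\bS'}\,\langle\pi,R_{S'}^H(\vartheta')\rangle\,\Gamma(\bS',\vartheta').
\]
By (DL3) and the hypothesis, $\Gamma(\bS',\vartheta')=\Gamma(\bS,\vartheta)$ whenever the multiplicity is non-zero. By (DL2), the right side is therefore $\Gamma(\bS,\vartheta)\dim\pi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $h\in H$ have semisimple part $s$. Since $H/G$ has order prime to $p$, we have $h\in G$ if and only if $s\in G$. Also $\det(1+h)=\det(1+s)$. Thus $\Phi$ is $p$-constant. For $f=\Phi$, Proposition \ref{prop:torus} and \eqref{eq:orders} give
\[
\Gamma(\bS,\vartheta)=|\mathfrak g|^{1/2}\,c_V(\chi,\psi)\,\tau_A(\beta).
\]
By Proposition \ref{prop:invariance}, this depends only on the geometric conjugacy class. The theorem follows from Proposition \ref{prop:criterion}.
\end{proof}

Taking traces and summing over the constituents of $R_S^H(\vartheta)$ also gives the formula for virtual characters in \cite[Section 3.3.8]{YZ}:
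\[
|\mathfrak g|^{-1/2}\sum_{h\in H}\Phi(h)\,R_S^H(\vartheta)(h)=R_S^H(\vartheta)(1)\,c_V(\chi,\psi)\,\tau_A(\beta).
\]

\end{document}
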